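\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dbar}{d\hspace*{-0.08em}\bar{}\hspace*{0.1em}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A short proof for $3$-evolution equations]{A short proof of the existence
theorem for $3$-evolution equations with data in Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

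\begin{document}

\begin{abstract}
Arias Junior, Ascanelli and Cappiello proved that a third order evolution equation,
whose lower order terms have slowly decaying imaginary parts, can be solved with no
loss of Gevrey regularity when the data decay exponentially. We give a short proof of
their theorem in its full generality. It uses a single conjugation, which is
controlled by shifting contours of integration. No symbolic calculus of infinite order,
spectral invariance theorem or G{\aa}rding type inequality is needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Pu(t,x)=f(t,x), & (t,x)\in[0,T]\times\R,\\
u(0,x)=g(x), & x\in\R,
\end{cases}
\end{equation}
for the operator
\begin{equation}\label{P}
P=D_t+A(t),\qquad A(t)=a(t,x,D),\qquad a=a_3(t,\xi)+\sum_{j=0}^2a_j(t,x,\xi).
\end{equation}
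Here $D_t=-i\partial_t$, $D=-i\partial_x$, the symbol $a_j$ has order $j$ in $\xi$, and
only $a_3$ is required to be real. This is the case $p=3$ of the $p$-evolution operators
of Mizohata \cite{Mizo}, and it includes linearized KdV equations.

The behavior of \eqref{CP} depends on the decay of the imaginary part of $a_2$. Suppose
that it has size $\jb x^{-\sigma}\xi^2$, where $\jb x=(1+x^2)^{1/2}$. For $\sigma\geq1$
there is a theory in Sobolev spaces \cite{ABZ}, while for $0<\sigma<1$ well posedness in
$H^\infty$ fails in general \cite{ABZnec}. In the analogous situation for $p=2$,
Kajitani and Baba \cite{KB} solved the problem in Gevrey classes. Ascanelli and
Cappiello \cite{AC} then showed that exponentially decaying data give solutions which
keep their regularity but may grow at infinity. The corresponding theorem for $p=3$ is
due to Arias Junior, Ascanelli and Cappiello \cite{AAC}. The later well posedness
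results \cite{AACGev,AACM,CM} do not contain it: for $p=3$ they require $\sigma>1/2$
and an upper bound on the Gevrey index, and they allow a loss of regularity. To our
knowledge, the proof in \cite{AAC} is the only one in the literature.

The statement involves two scales of spaces. For $l=(l_1,l_2)\in\R^2$ and $s_0\geq1$,
the class $\SG^{l}_{1,s_0}$ consists of the symbols $q$ such that, for some $C_1,C>0$,
\[
|\partial_\xi^\alpha\partial_x^\beta q(x,\xi)|\leq
C_1C^{\alpha+\beta}\alpha!\,\beta!^{s_0}\jb\xi^{l_1-\alpha}\jb x^{l_2-\beta},
\qquad \alpha,\beta\geq0 .
\]
As usual, continuity in $t$ refers to the norm given by the best $C_1$, for some fixed
$C$. For $m,\rho\in\R^2$ and $s,\theta>1$, the Gelfand-Shilov-Sobolev space
$H^m_{\rho;s,\theta}$ has the norm
\[
\|u\|_{H^m_{\rho;s,\theta}}=\|\Theta_{m,\rho}u\|_{L^2},\qquad
\Theta_{m,\rho}=\jb x^{m_2}\jb D^{m_1}e^{\rho_2\jb x^{1/s}}e^{\rho_1\jb D^{1/\theta}}.
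\]
If $\rho_1$ or $\rho_2$ is negative, its elements need not be tempered; see
Subsection~\ref{ss:spaces}.

\begin{theorem}[{\cite[Theorem 1]{AAC}}]\label{main}
Let $0<\sigma<1$ and $1\leq s_0<1/(1-\sigma)$. Suppose that the symbols in \eqref{P} are
continuous functions of $t\in[0,T]$ with values in the following classes:
\begin{itemize}
\item[(i)] $a_3\in\SG^{3,0}_{1,1}$ is real, and for some $C_{a_3},R_{a_3}>0$ one has
$|\partial_\xi a_3(t,\xi)|\geq C_{a_3}\xi^2$ whenever $|\xi|\geq R_{a_3}$, $t\in[0,T]$;
\item[(ii)] $\Re a_2\in\SG^{2,0}_{1,s_0}$ and $\Im a_2\in\SG^{2,-\sigma}_{1,s_0}$;
\item[(iii)] $\Re a_1\in\SG^{1,1-\sigma}_{1,s_0}$ and
$\Im a_1\in\SG^{1,-\sigma/2}_{1,s_0}$;
\item[(iv)] $a_0\in\SG^{0,1-\sigma}_{1,s_0}$.
\end{itemize}
Let $1<s<1/(1-\sigma)$, $\theta>s_0$, and $m,\rho\in\R^2$ with $\rho_2>0$. Then for all
$f\in C([0,T];H^m_{\rho;s,\theta})$ and $g\in H^m_{\rho;s,\theta}$ there is a solution
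$u$ of \eqref{CP} such that, for every $\delta>0$, one has
$u\in C([0,T];H^m_{(\rho_1,-\delta);s,\theta})$ and
\begin{equation}\label{energy}
\|u(t)\|^2_{H^m_{(\rho_1,-\delta);s,\theta}}\leq C\Big(\|g\|^2_{H^m_{\rho;s,\theta}}
+\int_0^t\|f(\tau)\|^2_{H^m_{\rho;s,\theta}}\,d\tau\Big),\qquad t\in[0,T],
\end{equation}
with $C$ independent of $f$, $g$ and $t$.
\end{theorem}

\begin{remark}
In \cite{AAC} it is also assumed that $s\geq s_0$. We shall not need this.
\end{remark}

Here is the plan of the proof. We put $u=Qv$, where $Q$ is the reverse operator of
$e^{-\Lambda}$ for one explicit weight $\Lambda(t,x,\xi)$, and we solve the equation for
$v$ by an energy estimate in $L^2$. This scheme comes from \cite{KB,AC,AAC}. So do the
reverse operator (see also \cite{KN}), the Neumann series for $e^\Lambda(x,D)Q$, and, up
to the choice of a cut-off, the terms of $\Lambda$. The proof becomes short because of
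three changes.

\begin{itemize}
\item We take $\Lambda$ holomorphic in $\xi$ on a strip, as the $a_j$ already are. A
shift of contour then turns the exponential amplitudes that occur into ordinary ones.
Gevrey regularity in $x$ enters only through the decay of a Fourier transform. This
replaces the calculus of infinite order and the three successive conjugations of
\cite{AAC}.
\item We keep the positive term $\jb x^{-\sigma}\xi^2$ produced by the conjugation. It
absorbs $\Im a_1$ and all remainders of order less than two in $\xi$. The second
correcting symbol $\lambda_1$ of \cite{AAC} is then unnecessary, as are the
Fefferman-Phong and sharp G{\aa}rding inequalities.
\item We show that a one-sided inverse of $Q$ is two-sided by analytic continuation in a
parameter. Since this inverse is only used on ordinary weighted Sobolev spaces, no
spectral invariance theorem is required.
\end{itemize}

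The tools behind these changes are classical. Contour shifts are standard in analytic
microlocal analysis \cite{Sj}. Conjugation of Gevrey symbols by $e^{\rho\jb D^{1/\theta}}$
through Fourier decay appears in \cite{CNR,Mor}. The positive term is the local
smoothing effect, exploited for KdV type equations in \cite{CKS} and for $p$-evolution
equations in \cite{AACsm}; see also the gauge transformation in \cite{Akh}. Apart from
elementary facts, we quote only the Calder\'on-Vaillancourt theorem and a lemma of Lions
and Magenes on continuity in time.

Section~\ref{s:prelim} sets up the spaces and proves a boundedness lemma.
Section~\ref{s:change} defines and inverts the change of variables. The conjugated
operator is computed in Section~\ref{s:conj} and bounded from below in
Section~\ref{s:below}. Section~\ref{s:proof} completes the proof.

\section{Gelfand-Shilov spaces and operators with holomorphic amplitudes}\label{s:prelim}

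Increasing $s_0$ slightly, we may assume that
\begin{equation}\label{indices}
1<s_0<\min\{\theta,1/(1-\sigma)\}.
\end{equation}
We write $H^m_\rho=H^m_{\rho;s,\theta}$ and $H^k=H^k_{(0,0)}$ for $k\in\R^2$. The norm and
scalar product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and
$\dbar\xi=d\xi/2\pi$. A \emph{strip} is a set $\{|\Im\xi|<\varepsilon\}$ with
$0<\varepsilon\leq1/2$. In upper bounds, $\jb\xi$ stands for $\jb{\Re\xi}$. All
estimates are uniform in $t$, and all operators depend continuously on $t$ in the norms
in which they are estimated. We usually omit $t$.

\subsection{Test functions}\label{ss:spaces}

Let $\G$ be the Gelfand-Shilov space $\mathcal S^{s_0}_1(\R)$, with its usual inductive
limit topology. It consists of the functions $\varphi$ such that
\[
|\varphi^{(n)}(x)|\leq C^{n+1}n!^{s_0}e^{-c|x|},\qquad n\geq0,
\]
for some $C,c>0$. Equivalently, $\widehat\varphi$ is holomorphic on a strip and is
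$O(e^{-c|\xi|^{1/s_0}})$ there, for some $c>0$. One implication follows by integrating
by parts and using
\begin{equation}\label{inf}
\inf_{n\geq0}C^nn!^{s_0}r^{-n}\leq C'e^{-cr^{1/s_0}},\qquad r>0,
\end{equation}
and the other by shifting the contour in the inversion formula. The space $\G$ contains
the Hermite functions, so it is dense in every $H^k$.

For a symbol $q$, define $\op(q)=q(x,D)$ and the reverse operator ${}^Rq$ by
\[
q(x,D)\varphi(x)=\int e^{ix\xi}q(x,\xi)\widehat\varphi(\xi)\,\dbar\xi,\qquad
\widehat{{}^Rq\,\varphi}(\xi)=\int e^{-iy\xi}q(y,\xi)\varphi(y)\,dy .
\]
Suppose that $q$ is holomorphic in $\xi$ on a strip and that, for some $\kappa<1$,
\begin{equation}\label{adm}
|\partial_x^nq(x,\xi)|\leq C^{n+1}n!^{s_0}
\exp\big(C\jb x^\kappa+C\jb\xi^{1/\theta}\big),\qquad n\geq0 .
\end{equation}
Since $\theta>s_0$, the same two arguments show that $q(x,D)$ and ${}^Rq$ map $\G$
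continuously into itself. The transpose of $q(x,D)$ is the reverse operator of
$q(x,-\xi)$, so both operators also act on the dual space $\G'$.

A symbol in $\SG^l_{1,s_0}$ extends to a strip by its Taylor series in $\xi$. The
extension satisfies estimates of the same form, hence \eqref{adm}. Thus $A(t)$ acts on
$\G$ and on $\G'$. By Cauchy's estimates, the four factors of $\Theta_{m,\rho}$ and their
inverses also satisfy \eqref{adm}. We regard $H^m_\rho$ as the subspace
$\Theta_{m,\rho}^{-1}L^2$ of $\G'$. It is a Hilbert space in which $\G$ is dense.

\subsection{Amplitudes}

We say that an operator defined on $\G$ has \emph{order} $l\in\R^2$ if it extends to a
bounded map $H^k\to H^{k-l}$ for every $k\in\R^2$. Orders add under composition. For an
amplitude $c$ and $\varphi\in\G$ we put
\[
\Op(c)\varphi(x)=\int\Big(\int e^{i(x-y)\xi}c(x,y,\xi)\varphi(y)\,dy\Big)\dbar\xi .
\]
We use the Calder\'on-Vaillancourt theorem \cite{CV} in its standard weighted form; see
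\cite[Chapter 4]{Zw}.

\smallskip
\noindent(CV) \emph{If $c\in C^\infty(\R^3)$ and each of its derivatives is
$O(\jb\xi^{l_1}\jb x^{l_2})$, then $\Op(c)$ has order $l$. Each of the corresponding
norms is controlled by finitely many of the implied constants.}
\smallskip

In particular, exchanging $\jb x^{k_2}$ and $\jb D^{k_1}$ gives an equivalent norm on
$H^k$. By duality, an operator $N$ of order $l$ satisfies
\begin{equation}\label{form}
|(Nv,v)|\leq C\|v\|^2_{H^{l/2}} .
\end{equation}

Let $\A^l$ be the class of smooth amplitudes $c(x,y,\xi)$ which are holomorphic in $\xi$
on some strip and satisfy there
\[
|\partial_x^\alpha\partial_y^\beta c(x,y,\xi)|\leq
C_{\alpha\beta\gamma}\jb\xi^{l_1}\jb x^{l_2}e^{\gamma|x-y|}
\qquad\text{for all }\alpha,\beta\geq0\text{ and all }\gamma>0 .
\]
A family is \emph{bounded} if the strip and the constants can be taken the same for all
its members. Clearly $\A^l\A^{l'}\subset\A^{l+l'}$. The class $\A^l$ is preserved by
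$\partial_\xi$ and, uniformly in $\tau\in[0,1]$, by the substitution
$y\mapsto x+\tau(y-x)$. By Peetre's inequality, $\jb x$ may be replaced in the definition
by $\jb{x+\tau(y-x)}$. The inner integral in $\Op(c)\varphi$ converges and decreases
rapidly in $\xi$, because all derivatives of $\varphi$ decay exponentially.

\begin{lemma}\label{l:amp}
If $c\in\A^l$, then $\Op(c)$ has order $l$, uniformly for $c$ in a bounded family, and
\begin{equation}\label{ibp}
\Op((x-y)c)=i\Op(\partial_\xi c).
\end{equation}
\end{lemma}

\begin{proof}
Insert the factor $e^{-\xi^2/n}$, which makes the double integral absolutely convergent
and disappears as $n\to\infty$. Integration by parts in $\xi$ gives \eqref{ibp}. Next,
for fixed $x,y$ and a small $\varepsilon>0$, move the $\xi$-integration to the line
$\Im\xi=\varepsilon\tanh(x-y)$. In the limit we obtain $\Op(c)=\Op(c^\sharp)$, where
\[
c^\sharp(x,y,\xi)=e^{-\varepsilon(x-y)\tanh(x-y)}\,
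c\big(x,y,\xi+i\varepsilon\tanh(x-y)\big).
\]
The first factor and its derivatives are $O(e^{-\varepsilon|x-y|})$. Taking
$\gamma=\varepsilon$ and using Cauchy's estimates in $\xi$, we see that (CV) applies to
$c^\sharp$.
\end{proof}

For example, write
$q(x,\xi)-q(y,\xi)=(x-y)\int_0^1(\partial_xq)(x+\tau(y-x),\xi)\,d\tau$. Then for a symbol
$q$ in any of the classes $\A^k$, Lemma~\ref{l:amp} gives
\begin{equation}\label{comm}
\partial_x\partial_\xi q\in\A^l\quad\Longrightarrow\quad
q(x,D)-{}^Rq\ \text{ has order }l .
\end{equation}

\section{The change of variables}\label{s:change}

\subsection{The weight and its mapping properties}

By (i) and continuity, $\partial_\xi a_3$ has a constant sign $\epsilon_\pm$ on
$[0,T]\times\{\pm\xi\geq R_{a_3}\}$. For parameters $K,M>0$ and $h\geq1$ we set
\[
w(\xi)=\frac{\epsilon_++\epsilon_-}2+\frac{\epsilon_+-\epsilon_-}2\tanh\frac\xi h,
\qquad \Phi(x)=\int_0^x\jb y^{-\sigma}dy,
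\]
and $\Lambda=\psi+\lambda$, where
\[
\psi(\xi)=\rho_1\jb\xi^{1/\theta}+m_1\log\jb\xi,\qquad
\lambda(t,x,\xi)=K(T-t)\jb x^{1-\sigma}-Mw(\xi)\Phi(x).
\]
For $|\Im\xi|\leq1/2$ we have, with constants independent of $h$,
\begin{gather}
|w(\xi)|\leq C,\qquad |w'(\xi)|\leq Ch^{-1}e^{-2|\Re\xi|/h},\label{w}\\
|\partial_x^n\lambda|\leq C_n\jb x^{1-\sigma-n},\qquad
|\lambda(x,\xi)-\lambda(y,\xi)|\leq C|x-y|^{1-\sigma}.\label{lambda}
\end{gather}
The function $\lambda$ is also holomorphic and $O(\jb x^{1-\sigma})$ for
$|\Im x|\leq1/2$, so $e^{\pm\Lambda}$ satisfy \eqref{adm}. We define
\[
W=e^\Lambda(x,D),\qquad Q={}^R(e^{-\Lambda}),\qquad
E(x,y,\xi)=e^{\lambda(x,\xi)-\lambda(y,\xi)} .
\]
By \eqref{lambda}, $E\in\A^{0,0}$. Directly from the definitions, for a symbol
$q\in\A^l$,
\begin{equation}\label{prod}
\op(e^\Lambda q)\,Q=\Op(Eq)\qquad\text{on }\G .
\end{equation}
Taylor's formula in $y$ at $y=x$ gives
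\begin{equation}\label{taylor}
E=1+(x-y)E_1,\qquad E_1=\partial_x\lambda(x,\xi)+(x-y)E_2,
\end{equation}
where $E_j=(-1)^j\int_0^1(1-\tau)^{j-1}(\partial_y^jE)(x,x+\tau(y-x),\xi)\,d\tau$. We have
\[
\partial_yE=-(\partial_x\lambda)(y,\xi)\,E,\qquad
\partial_\xi E=-Mw'(\xi)(\Phi(x)-\Phi(y))\,E,\qquad
\partial_\xi\partial_x\lambda=-Mw'(\xi)\jb x^{-\sigma}.
\]
Hence, for $j=1,2$,
\begin{equation}\label{Ej}
E_j\in\A^{0,-\sigma},\qquad
\partial_\xi E_j=w'(\xi)F_j\in\A^{-3,-\sigma},
\end{equation}
where the $F_j$ stay in a bounded family of $\A^{0,-\sigma}$ as $h$ varies.

\begin{lemma}\label{l:map}
For all $\delta>0$ and $k\in\R^2$, the maps
\[
W:H^m_\rho\to L^2,\qquad Q:H^k\to H^{(m_1+k_1,m_2)}_{(\rho_1,-\delta)}
\]
are bounded. They are $C^1$ in $t$, and $\partial_tQ=KQ\jb x^{1-\sigma}$.
\end{lemma}

\begin{proof}
On $\G$ we have
\begin{align*}
We^{-\rho_1\jb D^{1/\theta}}e^{-\rho_2\jb x^{1/s}}
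&=\Op\big(\jb\xi^{m_1}E\,e^{\lambda(y,\xi)-\rho_2\jb y^{1/s}}\big),\\
e^{-\delta\jb x^{1/s}}e^{\rho_1\jb D^{1/\theta}}Q
&=\Op\big(\jb\xi^{-m_1}E\,e^{-\lambda(x,\xi)-\delta\jb x^{1/s}}\big).
\end{align*}
Since $1-\sigma<1/s$, the two amplitudes and their $t$-derivatives belong to
$\A^{m_1,-n}$ and $\A^{-m_1,-n}$ respectively, for every $n$. Now apply
Lemma~\ref{l:amp}. The last formula holds because
$\partial_t\Lambda=-K\jb x^{1-\sigma}$.
\end{proof}

\subsection{Invertibility}

\begin{lemma}\label{l:inv}
Given $K$ and $M$, the following holds for all large $h$. One has $WQ=I+r$, where $r$ has
order $(-3,-\sigma)$ and $I+r$ has an inverse of order $(0,0)$. The bounded operator
$U=(I+r)^{-1}W:H^m_\rho\to L^2$ satisfies
\begin{equation}\label{QU}
QU\varphi=\varphi,\qquad\varphi\in H^m_\rho .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{prod}, \eqref{taylor} and \eqref{ibp}, $WQ=I+r$ with
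$r=i\Op(\partial_\xi E_1)$. By \eqref{Ej} and \eqref{w}, $r$ has order $(-3,-\sigma)$ and
its norm on $L^2$ is at most $C/h$. So for large $h$ the Neumann series inverts $I+r$ on
$L^2$. The identity
\[
(I+r)^{-1}=\sum_{j<2n}(-r)^j+r^n(I+r)^{-1}r^n,
\]
with $n$ large, shows that the inverse is bounded on any given $H^k$.

It suffices to prove \eqref{QU} for $\varphi\in\G$. Replace $\lambda$ by $z\lambda$, where
$z\in\C$ and $|z|<2$, and call the resulting operators $W_z,Q_z,r_z$. All the estimates
above are uniform in $z$, so for large $h$ the norm of $r_z$ on $L^2$ is at most $1/2$.
The three operators are uniformly bounded and weakly holomorphic on $\G$, hence
holomorphic in norm. Therefore
\[
z\longmapsto Q_z(I+r_z)^{-1}W_z\varphi\in H^m_{(\rho_1,-1)}
\]
is holomorphic for $|z|<2$. We compute its Taylor series at $0$.

The Taylor coefficients of $W_z$ and $Q_z$ are $\op(e^\psi\lambda^n)/n!$ and
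${}^R(e^{-\psi}(-\lambda)^n)/n!$, and they map $\G$ into $\G$. They define formal power
series $\mathbf W,\mathbf Q$ over the ring of linear maps of $\G$. The coefficients of
$I+r_z$ are $\Op((\lambda(x,\xi)-\lambda(y,\xi))^n)/n!$. By the binomial formula, these
are the coefficients of $\mathbf{WQ}$. So the Taylor series in question is
$\mathbf Q(\mathbf{WQ})^{-1}\mathbf W\varphi$. But $\mathbf W$ and $\mathbf Q$ are
invertible formal series, because their constant terms $e^{\pm\psi(D)}$ are invertible on
$\G$. Hence $\mathbf Q(\mathbf{WQ})^{-1}\mathbf W=I$, and the function is identically
$\varphi$. Taking $z=1$ gives \eqref{QU}.
\end{proof}

\section{The conjugated operator}\label{s:conj}

Put $p=a_2+a_1+a_0$, so that $p\in\SG^{2,1-\sigma}_{1,s_0}$. The next lemma is where the
inequality $s_0<1/(1-\sigma)$ is used.

\begin{lemma}\label{l:comp}
On $\G$ one has $WA=\op\big(e^\Lambda(a+b^1+b^2)\big)$, with symbols
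$b^1\in\A^{1+1/\theta,-\sigma}$ and $b^2\in\A^{0,1-2\sigma}$.
\end{lemma}

\begin{proof}
Since $Wa_3(D)=\op(e^\Lambda a_3)$, only $p$ has to be considered. Take a Gevrey function
$\chi_0$ of order $s_0$, supported in $I_0=[-2,2]$ and equal to $1$ on $[-1,1]$. For
$j\geq1$, split $\chi_0(2^{-j}x)-\chi_0(2^{1-j}x)$ into two pieces $\chi_{\pm j}$
supported in $I_{\pm j}=\pm[2^{j-1},2^{j+1}]$. Then $\sum_{j\in\Z}\chi_j=1$. With
$R_j=2^{|j|}$ and $p_j=\chi_jp$,
\[
|\partial_x^np_j(x,\xi)|\leq C^{n+1}n!^{s_0}R_j^{1-\sigma-n}\jb\xi^2
\]
for $|\Im\xi|\leq\varepsilon$, where $\varepsilon\leq1/4$ is small and fixed. Let
$\widehat p_j(\eta,\xi)$ be the Fourier transform in $x$, which is entire in $\eta$.
Integration by parts and \eqref{inf} give
\begin{equation}\label{PW}
|e^{ix\eta}\widehat p_j(\eta,\xi)|\leq
C\jb\xi^2R_j^{2-\sigma}e^{-c|R_j\eta|^{1/s_0}}\max_{y\in I_j}e^{-(x-y)\Im\eta}.
\end{equation}

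Write $\Delta=\Lambda(x,\xi+\eta)-\Lambda(x,\xi)=\Delta_1+\Delta_2$, where
\[
\Delta_1=\psi(\xi+\eta)-\psi(\xi),\qquad
\Delta_2=-M\Phi(x)\big(w(\xi+\eta)-w(\xi)\big).
\]
For $\varphi\in\G$, the Fourier transform of $p_j(x,D)\varphi$ at $\xi'$ is
$\int\widehat p_j(\xi'-\xi,\xi)\widehat\varphi(\xi)\,\dbar\xi$. Since
$e^\Delta=1+(\Delta_1+\Delta_2)\int_0^1e^{\tau\Delta}d\tau$, Fubini's theorem yields
\begin{equation}\label{piece}
Wp_j(x,D)\varphi=\op\big(e^\Lambda(p_j+b_j^1+b_j^2)\big)\varphi,
\end{equation}
where
\[
b_j^\nu(x,\xi)=\int e^{ix\eta}\,\widehat p_j(\eta,\xi)\,
\Delta_\nu\int_0^1e^{\tau\Delta}d\tau\,\dbar\eta,\qquad\nu=1,2 .
\]

Let $\omega_1=\jb\xi^{1/\theta-1}$ and $\omega_2=\jb\xi^{-2}\jb x^{1-\sigma}$. We use
$|\psi'|\leq C\omega_1$, \eqref{w} and Peetre's inequality. For
$|\Im\xi|,|\Im\eta|\leq\varepsilon$ and $n\geq0$ they give
\begin{gather}
|\Delta|\leq C|\eta|^{1/\theta}+C\jb x^{1-\sigma}\min\{1,|\eta|\},\label{Delta}\\
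|\partial_x^{n+1}\Delta|\leq C_n,\qquad
|\partial_x^n\Delta_\nu|\leq C_n|\eta|\jb\eta^2\omega_\nu .\notag
\end{gather}
Let $d_j=\operatorname{dist}(x,I_j)$. After differentiating under the integral sign, we
may keep $\eta$ real. If $d_j>0$, we may instead move to the line
$\Im\eta=\pm\varepsilon$, taking the sign of $x-y$ for $y\in I_j$. In both cases
\eqref{PW} gives
\[
|\partial_x^nb_j^\nu|\leq C_n\jb\xi^2\omega_\nu R_j^{2-\sigma}J_j,\qquad
J_j=\int|\eta|\jb\eta^{n+2}e^{|\Delta|-c|R_j\eta|^{1/s_0}-d_j|\Im\eta|}\,|d\eta| .
\]

Suppose first that $d_j\leq\jb x/4$. Then $R_j$ is comparable to $\jb x$, so there is only
a bounded number of such $j$. We keep $\eta$ real. By \eqref{Delta},
$|\Delta|\leq C|R_j\eta|^{1/\theta}+C|R_j\eta|^{1-\sigma}$, and by \eqref{indices} both
exponents are less than $1/s_0$. Rescaling $\eta$ gives $J_j\leq C_nR_j^{-2}$.

Suppose next that $d_j>\jb x/4$. Then $\jb x+R_j\leq Cd_j$. We use the shifted line, and
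\eqref{Delta} gives
\[
J_j\leq C_ne^{C\jb x^{1-\sigma}-\varepsilon d_j}\leq C_n'e^{-c'(\jb x+R_j)} .
\]

Altogether $\sum_j|\partial_x^nb_j^\nu|\leq C_n\jb\xi^2\omega_\nu\jb x^{-\sigma}$. Thus
the symbols $b^\nu=\sum_jb_j^\nu$ are holomorphic in $\xi$ and lie in the stated classes.
Finally, $p(x,D)\varphi\in\G$, so the Fourier transform of $\chi_j\,p(x,D)\varphi$ is
$O(e^{-cR_j-c|\xi|^{1/s_0}})$. We may therefore sum \eqref{piece} over $j$.
\end{proof}

We call an operator \emph{negligible} if it is the sum of an operator of order
$(1+1/\theta,-\sigma)$ and an operator of order $(0,1-2\sigma)$.

\begin{proposition}\label{p:conj}
Let $h$ be as in Lemma~\ref{l:inv}, and define $B=UAQ$ on $\G$. Then
\begin{equation}\label{B}
iB=ia(x,D)-\op(\partial_x\lambda\,\partial_\xi a_3)+N,
\end{equation}
where $N$ is negligible. In particular, $B-a_3(D)$ has order $(2,1)$. Moreover,
\begin{equation}\label{inter}
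AQv=QBv,\qquad v\in L^2 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:comp} and \eqref{prod}, $WAQ=\Op(Ea)+\Op(Eb^1)+\Op(Eb^2)$. The last two
terms are negligible by Lemma~\ref{l:amp}. By \eqref{taylor} and \eqref{ibp},
\[
\Op(Ea)=a(x,D)+i\op(\partial_x\lambda\,\partial_\xi a_3)
+i\Op(E_1\partial_\xi p)+i\Op(a\,\partial_\xi E_1)
-\Op\big(\partial_\xi(E_2\partial_\xi a_3)\big).
\]
By (i)--(iv), $\partial_\xi p\in\A^{1,0}+\A^{0,1-\sigma}$ and $a\in\A^{3,1-\sigma}$. So by
\eqref{Ej} the last three amplitudes lie in $\A^{1,-\sigma}+\A^{0,1-2\sigma}$, and their
operators are negligible. In particular, $WAQ$ has order $(3,1-\sigma)$. Hence
\[
B-WAQ=-(I+r)^{-1}r\,WAQ
\]
has order $(0,1-2\sigma)$, which proves \eqref{B}.

If $v\in\G$, then $AQv\in\G$, and \eqref{inter} follows from \eqref{QU}. Both sides of
\eqref{inter} are continuous from $L^2$ to $\G'$, so it holds on $L^2$.
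\end{proof}

\section{The lower bound}\label{s:below}

Set $L=K\jb x^{1-\sigma}+iB$ and
\[
X(v)=\|\jb D\jb x^{-\sigma/2}v\|,\qquad Y(v)=\|\jb x^{(1-\sigma)/2}v\| .
\]

\begin{proposition}\label{p:below}
One can choose $K$, $M$ and $h$ so that Lemma~\ref{l:inv} applies and
\begin{equation}\label{lower}
\Re(Lv,v)\geq X(v)^2-C\|v\|^2,\qquad v\in\G,\ t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
We estimate the terms of \eqref{B}, writing $X,Y$ for $X(v),Y(v)$. The constants
$C_0,C_1$ below do not depend on $K,M,h$, while $C$ and $C'$ may.

The operator $a_3(D)$ is symmetric. For $q=\Re p$ we have ${}^Rq=q(x,D)^*$, so by
\eqref{comm} the operator $q(x,D)-q(x,D)^*$ has order $(1,-\sigma)$. The operators with
symbols $\Im a_2$, $\Im a_1$ and $\Im a_0$ contribute $O(X^2)$, $O(X\|v\|)$ and $O(Y^2)$
respectively. Since $\|v\|\leq Y$, we obtain
\[
\Re(ia(x,D)v,v)\geq-C_0(X^2+Y^2).
\]

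Next, with $\mu=w\,\partial_\xi a_3$,
\[
-\partial_x\lambda\,\partial_\xi a_3=M\jb x^{-\sigma}\mu(\xi)
-K(T-t)\,\partial_x\jb x^{1-\sigma}\,\partial_\xi a_3 .
\]
By \eqref{form}, the second term contributes at least $-C_1KX^2$. By \eqref{comm}, the
operator $\jb x^{-\sigma}\mu(D)$ differs from $\jb x^{-\sigma/2}\mu(D)\jb x^{-\sigma/2}$ by
a negligible operator. Since $w(\xi)\to\epsilon_\pm$ exponentially fast as
$\xi\to\pm\infty$, (i) gives $\mu(\xi)\geq C_{a_3}\jb\xi^2-C$ on $\R$. By Plancherel's
theorem,
\[
\big(\mu(D)\jb x^{-\sigma/2}v,\jb x^{-\sigma/2}v\big)\geq C_{a_3}X^2-C\|v\|^2 .
\]

Finally, let $N'$ be the sum of all the negligible terms. By \eqref{form},
\[
|(N'v,v)|\leq C\|\jb D^{(1+1/\theta)/2}\jb x^{-\sigma/2}v\|^2+C\|\jb x^{1/2-\sigma}v\|^2
\leq X^2+Y^2+C'\|v\|^2 .
\]
The last step holds however large $C$ is, because
$C\jb\xi^{1+1/\theta}-\jb\xi^2$ and $C\jb x^{1-2\sigma}-\jb x^{1-\sigma}$ are bounded
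above. Adding up,
\[
\Re(Lv,v)\geq(MC_{a_3}-C_0-C_1K-1)X^2+(K-C_0-1)Y^2-C\|v\|^2 .
\]
We choose $K=C_0+1$, then $M=(C_0+C_1K+2)/C_{a_3}$, and then $h$ as in
Lemma~\ref{l:inv}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Fix $K,M,h$ as in Proposition~\ref{p:below}. They do not depend on $\delta$. Put
$v_0=U(0)g\in L^2$ and $F=iUf\in C([0,T];L^2)$. We first solve
\begin{equation}\label{CPv}
\partial_tv+Lv=F,\qquad v(0)=v_0 .
\end{equation}

Let $\Pi_n$ be the orthogonal projection onto the span of the first $n$ Hermite
functions. Let $v_n$ solve, in this span, the linear system
$\partial_tv_n+\Pi_nLv_n=\Pi_nF$, $v_n(0)=\Pi_nv_0$. By \eqref{lower},
\[
\frac d{dt}\|v_n\|^2+2X(v_n)^2\leq C\|v_n\|^2+\|F\|^2 .
\]
Gronwall's inequality gives
\begin{equation}\label{Ev}
\|v_n(t)\|^2+\int_0^tX(v_n)^2\,d\tau\leq
C\Big(\|v_0\|^2+\int_0^t\|F\|^2\,d\tau\Big).
\end{equation}
A subsequence therefore converges weakly in $L^2(0,T;L^2\cap H^{(1,-\sigma/2)})$ to some
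$v$. Test the integrated system against a Hermite function, and recall that $L$ has order
$(3,1)$. We find that $v_n(t)\rightharpoonup v(t)$ in $L^2$ for every $t$, after changing
$v$ on a null set, and that $v(t)=v_0+\int_0^t(F-Lv)\,d\tau$ in $H^{(-3,-1)}$. Thus $v$
solves \eqref{CPv}, and $\|v(t)\|^2$ is bounded by the right side of \eqref{Ev}.

We next check continuity in time. The function $\tilde v=\jb x^{-2}v$ lies in
$L^2(0,T;H^{(1,0)})$, and
\[
\partial_t\tilde v+ia_3(t,D)\tilde v
=\jb x^{-2}\big(F-(L-ia_3(t,D))v\big)+i[a_3(t,D),\jb x^{-2}]v .
\]
The right side lies in $L^2(0,T;H^{(-1,0)})$, because $L-ia_3(t,D)$ has order $(2,1)$ and,
by \eqref{comm}, the commutator has order $(2,-3)$. The multipliers
$S(t)=\exp\big(i\int_0^ta_3(\tau,D)\,d\tau\big)$ are unitary and strongly continuous on
each $H^{(k_1,0)}$. Hence
\[
S\tilde v\in L^2(0,T;H^{(1,0)}),\qquad\partial_t(S\tilde v)\in L^2(0,T;H^{(-1,0)}).
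\]
Any function with these two properties belongs to $C([0,T];L^2)$
\cite[Chapter 1, Theorem 3.1]{LM}. So $v\in C([0,T];H^{(0,-2)})$, and by \eqref{CPv} also
$v\in C^1([0,T];H^{(-3,-3)})$.

Now define $u=Qv$. By Lemma~\ref{l:map}, for every $\delta>0$,
\[
u\in C\big([0,T];H^m_{(\rho_1,-\delta)}\big)\cap
C^1\big([0,T];H^{(m_1-3,m_2)}_{(\rho_1,-\delta)}\big).
\]
By \eqref{QU}, $u(0)=g$. By Lemma~\ref{l:map}, \eqref{CPv}, \eqref{QU} and \eqref{inter},
\[
\partial_tu=Q\big(K\jb x^{1-\sigma}v+F-Lv\big)=iQUf-iQBv=if-iAu,
\]
that is, $Pu=f$. Finally, Lemmas~\ref{l:map} and~\ref{l:inv} give
\[
\|u(t)\|_{H^m_{(\rho_1,-\delta)}}\leq C\|v(t)\|,\qquad
\|v_0\|\leq C\|g\|_{H^m_\rho},\qquad\|F(t)\|\leq C\|f(t)\|_{H^m_\rho}.
\]
Together with \eqref{Ev}, these imply \eqref{energy}.\qed

\begin{remark}
If $\epsilon_+=\epsilon_-$, as happens when $P$ is a differential operator, then $w$ is
constant. In that case $W=e^{\lambda(t,x)}e^{\psi(D)}$ and $Q=W^{-1}$, so
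Lemma~\ref{l:inv} is trivial and $b^2=0$. These two ingredients are needed only for
leading symbols such as $a_3=\jb\xi^3$, which assumption (i) also allows.
\end{remark}

\end{document}
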